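\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[margin=34mm]{geometry}
\renewcommand{\baselinestretch}{1.22}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newcommand{\CP}[2]{\ensuremath{#1\,\square\,#2}}
\newcommand{\tw}[1]{\ensuremath{\textup{\textsf{tw}}(#1)}}

\begin{document}
\title[Combs and the Treewidth of Cartesian Products]{Combs and the
  Treewidth of Cartesian Products \\ of Highly Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Wood proved that if $G$ and $H$ are $k$-connected graphs with at
  least $n$ vertices each, then their cartesian product has treewidth
  at least $k(n-2k+2)-1$. We give a simpler proof, using a bramble
  whose elements are built from one column and $k$ rows. Counting more
  carefully in the same bramble improves the bound to $k(n-k+1)-1$.
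\end{abstract}

\maketitle

Treewidth measures how far a graph is from being a tree, and is
central to structural and algorithmic graph theory. The standard
example of a graph with large treewidth is the $n\times n$ grid. The
usual certificate for this is its family of crosses, each of which
consists of one row and one column.

Wood~\citep{Wood13} extended this certificate from a product of two
paths to a product of two $k$-connected graphs; see
\citep{KOY14,HW,Kaul26} for other lower bounds on the treewidth of
products. In place of a cross he takes $2k-1$ rows and $2k-1$ columns,
with up to $k-1$ vertices deleted from each. An auxiliary bipartite
graph shows that such a subgraph is connected, and a counting argument
shows that any two of them intersect. This note shows that one column
and $k$ rows suffice, and that both arguments can then be dropped. We
begin with the definitions.

Graphs are finite and simple, and $k$ is a positive integer. A graph
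is \emph{$k$-connected} if it has more than $k$ vertices and remains
connected whenever at most $k-1$ vertices are deleted. Such a graph
has minimum degree at least $k$. The \emph{cartesian product}
\CP{G}{H} has vertex set $V(G)\times V(H)$, and two vertices are
adjacent when they agree in one coordinate and are adjacent in the
other. A \emph{row} is a copy of $H$ induced by $\{v\}\times V(H)$ for
some $v\in V(G)$. A \emph{column} is a copy of $G$ induced by
$V(G)\times\{w\}$ for some $w\in V(H)$. The rows partition the vertex
set, as do the columns, and each row meets each column in exactly one
vertex.

A \emph{tree decomposition} of a graph $G$ assigns a subset of $V(G)$,
called a \emph{bag}, to each node of a tree, so that
\begin{itemize}
\item the two ends of each edge of $G$ lie together in some bag, and
\item the nodes whose bags contain any given vertex of $G$ form a
  non-empty subtree.
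\end{itemize}
The \emph{treewidth} \tw{G} is the least $t$ for which $G$ has a tree
decomposition with at most $t+1$ vertices in every bag.

Two subgraphs \emph{touch} if they share a vertex or are joined by an
edge. A \emph{bramble} is a family of non-empty connected subgraphs,
every two of which touch. A \emph{hitting set} is a set of vertices
that meets every member of the family, and the \emph{order} of the
bramble is the size of a smallest hitting set. Our only tool is the
easy half of the duality theorem of Seymour and Thomas.

\begin{theorem}[\citep{ST93}]
  \label{thm:bramble}
  A graph with a bramble of order at least $\ell$ has treewidth at
  least $\ell-1$.
\end{theorem}

(The standard proof is as follows. Fix a tree decomposition. The nodes
whose bags meet a given member of the bramble form a subtree, since
that member is connected. These subtrees pairwise intersect, since the
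members touch. By the Helly property of subtrees they have a common
node, and its bag is a hitting set.)

We now prove Wood's theorem. Deleting up to $k-1$ vertices from rows
and columns, and counting the rows and columns that a hitting set
meets in fewer than $k$ vertices, are ideas from his proof. For $k=2$,
the subgraphs that we call combs, and the reason that they touch,
appear in the work of Aidun, Dean, Morrison, Yu and
Yuan~\citep[Proposition~4.2]{ADMYY20}, as part of a bramble in the
toroidal grid \CP{C_{n+1}}{C_n}.

\begin{theorem}[\citep{Wood13}]
  \label{thm:main}
  If $G$ and $H$ are $k$-connected graphs with at least $n$ vertices
  each, then
  $$\tw{\CP{G}{H}}\geq k(n-2k+2)-1\enspace.$$
\end{theorem}

\begin{proof}
  To \emph{trim} a row or column is to delete at most $k-1$ of its
  vertices, which leaves it connected. A \emph{comb} is the union of
  one trimmed column (the \emph{spine}) and $k$ trimmed rows (the
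  \emph{teeth}), where the teeth lie in distinct rows and each tooth
  intersects the spine. Thus every comb is connected.

  Let $X$ and $Y$ be combs. The spine of $X$ misses at most $k-1$
  rows, so it has a vertex in a row that contains a tooth of $Y$. This
  vertex has at least $k$ neighbours in that row, so it has a
  neighbour in the tooth. Hence $X$ and $Y$ touch, and the combs form
  a bramble.

  Let $J$ be a set of fewer than $k(n-2k+2)$ vertices. Call a row or
  column \emph{heavy} if it has at least $k$ vertices in $J$, and
  \emph{light} otherwise. Fewer than $n-2k+2$ rows are heavy, so at
  least $2k-1$ rows are light. Likewise, some column $C$ is light. At
  most $k-1$ rows meet $C$ in a vertex of $J$, so there are $k$ light
  rows that meet $C$ outside $J$. Deleting the vertices of $J$ from
  $C$ and from these $k$ rows leaves a comb that avoids $J$. Hence the
  bramble has order at least $k(n-2k+2)$, and
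  Theorem~\ref{thm:bramble} completes the proof.
\end{proof}

Wood~\citep{Wood13} suggested that the dependence on $k$ in
Theorem~\ref{thm:main} could be improved. The same bramble achieves
this if we count along $k$ light columns instead of one.

\begin{theorem}
  \label{thm:better}
  If $G$ and $H$ are $k$-connected graphs with at least $n$ vertices
  each, then
  $$\tw{\CP{G}{H}}\geq k(n-k+1)-1\enspace.$$
\end{theorem}

\begin{proof}
  Let $J$ be a hitting set of the bramble of combs, and define heavy
  and light as above. By Theorem~\ref{thm:bramble}, it suffices to
  show that $|J|\geq k(n-k+1)$. This holds if at least $n-k+1$ columns
  are heavy, so assume that at least $k$ columns are light. Say $a$
  rows are light. Each light column meets at most $k-1$ light rows
  outside $J$, as otherwise some comb avoids $J$. So each light column
  meets at least $a-k+1$ light rows in a vertex of $J$. Thus the light
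  rows contain at least $k(a-k+1)$ vertices of $J$. The heavy rows
  contain at least $k(n-a)$ more, for a total of at least $k(n-k+1)$.
\end{proof}

Kaul~\citep{Kaul26} observed that the $-1$ in Theorem~\ref{thm:main}
can be removed. The reason is that the members of Wood's bramble
pairwise intersect, and a connected graph with at least two vertices
that has such a bramble of order $\ell$ has treewidth at least $\ell$
\citep[Lemma~2.6]{ADMYY20}. Combs recover this version as well. For
$k\geq2$, Theorem~\ref{thm:better} is stronger, since
$k(n-k+1)-1>k(n-2k+2)$. For $k=1$, the combs are the crosses, which
pairwise intersect, so the same lemma applies.

We finish by comparing Theorem~\ref{thm:better} with known upper
bounds. The $k$-th power $P_n^k$ of the $n$-vertex path is
$k$-connected for $n>k$, and $\tw{\CP{P_n^k}{P_n^k}}\leq kn$
\citep{Wood13}. Theorem~\ref{thm:better} narrows the gap to this upper
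bound from $2k(k-1)+1$ to $k(k-1)+1$. A lower bound valid for all $n$
must fall short of $kn$ by a term quadratic in $k$. Indeed,
Lucena~\citep{Lucena07} proved that
$\tw{\CP{K_n}{K_n}}=\frac12 n(n+1)-1$ for $n\geq3$, and with $k=n-1$
this equals $kn-\frac12k(k-1)$.

Further progress would need more than combs. If $G$ and $H$ have
exactly $n$ vertices, then choosing $k$ vertices in each of $n-k+1$
rows hits some tooth of every comb, so the bramble has order exactly
$k(n-k+1)$. For particular graphs more is known. For example,
Theorem~\ref{thm:better} gives $\tw{\CP{C_n}{C_n}}\geq 2n-3$. Kiyomi,
Okamoto and Otachi~\citep{KOO16} proved a lower bound of $2n-2$ for
this graph, and Gima, Morimoto, Okada and Otachi~\citep{GMOO26}
recently showed that its treewidth is $2n-1$ for all $n\geq5$.

\end{document}
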